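\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tD}{\widetilde D}
\newcommand{\tE}{\widetilde E}
\title{The Calder\'on projection and the Atiyah-Patodi-Singer index theorem for Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Atiyah-Patodi-Singer index theorem for Dirac operators on compact manifolds with boundary. The index is read off from the trace of the difference of two projections on the boundary. Green's formula computes this trace from the heat kernel of the closed double.
\end{abstract}

{\bf Introduction}

\bigskip

Let $D$ be a twisted half Dirac operator on a compact even dimensional spin manifold $X$, of product form near the boundary. Let $B$ be its boundary operator and $P$ the nonnegative spectral projection of $B$. Atiyah, Patodi and Singer [APS, (4.3)] proved that
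$$\ind(D,P)=\int_X\widehat A(TX)\,{\rm ch}(\xi)-\frac{\dim\ker B+\eta(B)}{2}.$$
Their argument constructs the heat kernels of the boundary problem. Later proofs attach a cone (Cheeger [C], Bismut-Cheeger [BC]) or treat a cylindrical end by the $b$-calculus (Melrose [M]). Dai and Zhang [DZ] embed $X$ in a ball, and then localize both the index and the $\eta$-invariant by the methods of Bismut-Lebeau and Bismut-Zhang.

The simplest earlier proof known to us is that of Hochs, Wang and Wang [HWW, Sects.~5, 6 and Appendix]. They attach an infinite cylinder, assume at first that $B$ is invertible, and patch the inverse of $D$ on the cylinder to a heat parametrix on the double of $X$. The formula comes from a regularized trace of the remainders. A separate argument, by a spectral shift, deals with $\ker B$.

In this paper we compute the index on the boundary itself. Let $C$ be the Calder\'on projection, that is, the orthogonal projection onto the boundary values of the solutions of $Du=0$. Let $\tD$ be the double of $D$, and let $J_t$ be the operator on $\partial X$ obtained by restricting the smooth kernel of $\tD^*\exp(-t\tD\tD^*)$. We compare the two identities
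$$C-\frac12=\int_0^\infty J_t\,dt,\qquad
\frac12\sgn B=\int_0^\infty\frac{Be^{-tB^2}}{\sqrt{4\pi t}}\,dt .$$
Because heat kernels are local, the integrands agree to infinite order at $t=0$. The difference of the two integrals therefore has a smooth kernel, and we can take its ordinary trace. The left hand sides give the index and $\frac12\dim\ker B$. The first integral gives $\int_X\widehat A\,{\rm ch}$, by Green's formula, and the second gives $\frac12\eta(B)$.

Thus there is no heat equation with boundary conditions, no passage to a noncompact or singular space, no patched parametrix and no deformation of the operator. The kernel of $B$ needs no separate treatment. The Fredholm property of $(D,P)$ and the regularity of the $\eta$-function at $0$ are proved along the way. All the results we quote concern closed manifolds: elementary elliptic theory, the small time expansion of the heat kernel, and the local index theorem. As in [APS] and [HWW], the last of these identifies the interior integrand.

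Several ingredients are old, although we prove them here. The double appears in [APS] and is studied in [BoW, Chap.~9]. The projection $C$ goes back to Calder\'on and Seeley [Se], and the reduction of the index to the pair $(C,P)$ is in [BoW, Chap.~20]. Scott [Sc] and Grubb [Gr] showed that $C-P$ is smoothing. The pairing of the eigenvalues of a difference of projections is taken from Avron, Seiler and Simon [AvSS]. The first identity above is a heat kernel form of the Plemelj jump formula. In physics, $\Tr J_t$ corresponds to the flux of the axial current, and the $\eta$-invariant is known as a vacuum charge (Lott [L]); Kobayashi and Yonekura [KY] derive the index formula from this by path integrals. B\"ar and Strohmaier [BS] express a Lorentzian index as the integral of a current over a hypersurface. What we have not found elsewhere is the proof of the index theorem by subtracting the two identities.

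Section 1 contains the setting and the quoted results. In Section 2 we prove the integral formula for $C-P$, and in Section 3 we relate $\Tr(C-P)$ to the index. The index theorem follows in Section 4.

\bigskip\bigskip

{\bf \S 1. Dirac operators on manifolds with boundary and their doubles}

\bigskip

This section fixes the notation. We describe the boundary problem in a), the double in b), and the facts we need about closed manifolds in c).

\bigskip

{\bf a). The Atiyah-Patodi-Singer boundary problem}

\bigskip

Let $X$ be a compact oriented Riemannian spin manifold of even dimension $n$, with boundary $N$. Let $\xi$ be a Hermitian vector bundle on $X$ with a Hermitian connection $\nabla^\xi$. The metrics and the connection are assumed to be products on a collar $[0,\alpha)\times N$, with inward coordinate $r$. Put $E_\pm=S_\pm(TX)\otimes\xi$. Let
$$D:\Gamma(E_+)\to\Gamma(E_-)$$
be the twisted half Dirac operator and $D^*$ its formal adjoint. Here $\Gamma$ denotes sections that are smooth up to the boundary.

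On the collar we identify $E_+$ with $E_-$ by the unitary Clifford action $c(\partial_r)$. Then
$$D=\partial_r+B,\qquad D^*=-\partial_r+B,\eqno(1.1)$$
where $B$ is the induced Dirac operator on $E_N=E_+|_N$. It is elliptic and self-adjoint. Write $\gamma$ for restriction to $N$. Inner products are $L^2$ products, linear in the first variable. Green's formula reads
$$\langle u,D^*v\rangle_X-\langle Du,v\rangle_X=\langle\gamma u,\gamma v\rangle_N,
\qquad u\in\Gamma(E_+),\ v\in\Gamma(E_-).\eqno(1.2)$$

Let $P$ be the orthogonal projection of $L^2(E_N)$ onto the sum of the eigenspaces of $B$ with eigenvalues $\lambda\ge0$, and let $\Pi$ be the orthogonal projection onto $\ker B$. A section is smooth exactly when its coefficients in an eigenbasis of $B$ decrease rapidly, so $P$ preserves $\Gamma(E_N)$. As in [APS] and [DZ, (1.6)], the boundary problem is the operator
$$(D,P):\{u\in\Gamma(E_+):P\gamma u=0\}\longrightarrow\Gamma(E_-),\qquad u\mapsto Du.\eqno(1.3)$$
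The $\eta$-function of $B$ is the sum over the nonzero eigenvalues, with multiplicity,
$$\eta(s)=\sum_{\lambda\ne0}\sgn(\lambda)|\lambda|^{-s},\qquad {\rm Re}\,s>\dim N.\eqno(1.4)$$

\bigskip

{\bf b). The double}

\bigskip

Let $M=X\cup_NX'$, where $X'$ is a copy of $X$ with the opposite orientation. We give the collar coordinate of $X'$ a minus sign, so that $N$ has the neighborhood $U=(-\alpha,\alpha)\times N$ in $M$. Using the identification $E_+=E_-$ on the collar, let $\tE_\pm$ be the bundle that is $E_\pm$ on $X$ and $E_\mp$ on $X'$.

By (1.1), the operators $D$ on $X$ and $D^*$ on $X'$ both equal $\partial_r+B$ on their halves of $U$. They therefore define an elliptic operator
$$\tD:\Gamma(\tE_+)\to\Gamma(\tE_-),$$
whose adjoint $\tD^*$ is $D^*$ on $X$ and $D$ on $X'$. This is the half Dirac operator of the closed spin manifold $M$, twisted by the double of $\xi$ (cf.\ [BoW, Chap.~9]). Put
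$$\Delta_+=\tD^*\tD,\qquad\Delta_-=\tD\tD^*.$$
Both equal $-\partial_r^2+B^2$ on $U$. We fix a smooth function $\chi(r)$, compactly supported in $(-\alpha,\alpha)$, with $\chi=1$ for $|r|\le\alpha/2$.

\bigskip

{\bf c). Heat kernels on closed manifolds}

\bigskip

On closed manifolds we use freely the Hodge decomposition and expansions in eigensections. We also use that an operator with smooth kernel is of trace class, and that its trace is the integral of the pointwise trace over the diagonal. Beyond this we quote two results.

\medskip

{\bf Theorem 1.1} ([BeGV, Theorems 2.26 and 2.30]). {\it Let $\Delta$ be a generalized Laplacian on a closed Riemannian manifold of dimension $m$. On a small geodesic ball around $x'$, the heat equation has a unique formal solution
$$(4\pi t)^{-m/2}e^{-d(x,x')^2/4t}\sum_{k\ge0}t^k\Phi_k(x,x'),\qquad\Phi_0(x',x')=1.$$
This series, cut off to a small neighborhood of the diagonal, is the asymptotic expansion of $e^{-t\Delta}(x,x')$ as $t\to0$, in every $C^\ell$ norm.}

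\medskip

{\bf Theorem 1.2} (the local index theorem; [Ge], [BeGV, Theorem 4.1]). {\it As $t\to0$, uniformly on $X$,
$$\left(\Tr\left[e^{-t\Delta_+}(x,x)\right]-\Tr\left[e^{-t\Delta_-}(x,x)\right]\right)dv_X=\omega+O(t),\eqno(1.5)$$
where, with $R^{TX}$ the Riemannian curvature, $\omega$ is the degree $n$ part of}
$$\left(\frac1{2\pi\sqrt{-1}}\right)^{n/2}{\det}^{1/2}\left(\frac{R^{TX}/2}{\sinh(R^{TX}/2)}\right)\Tr\left[\exp\left(-(\nabla^\xi)^2\right)\right].\eqno(1.6)$$

\medskip

We write $O(t^\infty)$ for a kernel or section that is $O(t^k)$ as $t\to0$, for every $k$ and in every $C^\ell$ norm. The locality of the heat kernel will be used in the following form.

\medskip

{\bf Lemma 1.3.} {\it For $x=(r,y)$ with $|r|\le\alpha/4$, and $x'\in M$,
$$e^{-t\Delta_\pm}(x,x')=\chi(r')\,\frac{e^{-(r-r')^2/4t}}{\sqrt{4\pi t}}\,e^{-tB^2}(y,y')+O(t^\infty).\eqno(1.7)$$
Here $x'=(r',y')$ if $x'\in U$, and otherwise the first term on the right is zero.}

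{\it Proof.} Apply Theorem 1.1 on $M$ and on $N$. Away from the diagonal, both sides are $O(t^\infty)$. Near the diagonal we have $\chi(r')=1$, $\Delta_\pm=-\partial_r^2+B^2$ and $d(x,x')^2=(r-r')^2+d(y,y')^2$. So the Gaussian in $r-r'$ times the formal solution for $B^2$ is a formal solution for $\Delta_\pm$. By uniqueness, the two sides have the same expansion. Q.E.D.

\bigskip\bigskip

{\bf \S 2. A heat kernel formula for the Calder\'on projection}

\bigskip

In a) we define the projection $C$. In b) we write $C-P$ as a convergent integral of operators with smooth kernels.

\bigskip

{\bf a). Boundary values of harmonic spinors}

\bigskip

Let $\ker D$ and $\ker D^*$ be the spaces of smooth solutions on $X$, with no boundary condition. Set
$$H_+=\gamma(\ker D),\qquad H_-=\gamma(\ker D^*),$$
$$Z_+=\ker D\cap\ker\gamma,\qquad Z_-=\ker D^*\cap\ker\gamma.$$
By (1.2), $H_+$ and $H_-$ are orthogonal. Keeping track of $Z_\pm$ spares us the unique continuation theorem, and allows $X$ to have closed components.

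\medskip

{\bf Lemma 2.1.} {\it (a). Restriction to $X$ and $X'$ gives
$$\ker\tD=Z_+\oplus Z_-,\qquad\ker\tD^*=Z_-\oplus Z_+,$$
and all these sections vanish on $U$. In particular $\dim Z_\pm<\infty$.

(b). If $f\in\Gamma(\tE_-)$ is supported in $X\cup U$ and $f|_X\perp Z_-$, then $f\in\tD\,\Gamma(\tE_+)$.}

{\it Proof.} If $\tD w=0$, then $\gamma w\in H_+\cap H_-=0$. Hence the two halves of $w$ lie in $Z_+$ and $Z_-$. Conversely, expand an element of $Z_\pm$ on the collar in eigensections of $B$. By (1.1), each coefficient satisfies $c'(r)=\mp\lambda c(r)$ and $c(0)=0$. So the section vanishes on the collar and extends by zero to a smooth solution on $M$. The same argument applies to $\tD^*$, which proves (a).

By (a), the section $f$ in (b) is orthogonal to $\ker\tD^*$. Thus (b) follows from the Hodge decomposition on $M$. Q.E.D.

\medskip

{\bf Lemma 2.2.} {\it There is an orthogonal decomposition $\Gamma(E_N)=H_+\oplus H_-$.}

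{\it Proof.} Given $g\in\Gamma(E_N)$, define a section $w_0$ of $\tE_+$, supported in $U$, by
$$w_0=\chi(r)e^{-rB}Pg\quad(r>0),\qquad w_0=-\chi(r)e^{-rB}(1-P)g\quad(r<0).$$
Only factors $e^{-r\lambda}\le1$ occur, so $w_0$ is smooth up to $N$ from each side. Its jump across $N$ is $g$. Let $f$ be $\tD w_0$, computed on each side separately. Since $f$ contains the factor $\chi'$, it is smooth on $M$ and supported in $U$. By Lemma 2.1, $f=\tD w_1$ with $w_1$ smooth on $M$.

Write $w_0-w_1$ as $u$ on $X$ and as $-v$ on $X'$. Then $Du=0$, $D^*v=0$ and $\gamma u+\gamma v=g$. Q.E.D.

\medskip

The projection onto $H_+$ in Lemma 2.2 extends by continuity to an orthogonal projection $C$ of $L^2(E_N)$. This is the {\it Calder\'on projection}.

\bigskip

{\bf b). Comparison with the spectral projection}

\bigskip

Choose an orthonormal basis $\{u_j\}$ of $(\ker\tD)^\perp$ with $\Delta_+u_j=\mu_j^2u_j$ and $\mu_j>0$. Put $v_j=\mu_j^{-1}\tD u_j$. Then $\{v_j\}$ is an orthonormal basis of $(\ker\tD^*)^\perp$, and
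$$\tD u_j=\mu_jv_j,\qquad\tD^*v_j=\mu_ju_j.\eqno(2.1)$$
For $t>0$ define two operators on $L^2(E_N)$ by
$$J_tg=\sum_j\mu_je^{-t\mu_j^2}\langle g,\gamma v_j\rangle_N\,\gamma u_j,\qquad
J_t^0=\frac{Be^{-tB^2}}{\sqrt{4\pi t}}.\eqno(2.2)$$
The kernel of $J_t$ is the restriction to $N\times N$ of the smooth kernel of $\tD^*e^{-t\Delta_-}$. The main step of the paper is the following formula.

\medskip

{\bf Theorem 2.3.} {\it The kernel of $J_t-J_t^0$ is $O(t^\infty)$ as $t\to0$, and decays exponentially in every $C^\ell$ norm as $t\to\infty$. Moreover,
$$C-P+\frac12\Pi=\int_0^\infty\left(J_t-J_t^0\right)dt.\eqno(2.3)$$
In particular, $C-P$ has a smooth kernel.}

{\it Proof.} Apply $\tD^*=-\partial_r+B$ to (1.7) in the variable $x$, and put $r=r'=0$. The derivative of the Gaussian vanishes there, so $J_t=J_t^0+O(t^\infty)$. Both kernels decay exponentially as $t\to\infty$, because zero eigenvalues do not contribute to (2.2). Hence the integral in (2.3) converges in every $C^\ell$ norm and defines an operator with smooth kernel.

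Both sides of (2.3) are bounded, so it is enough to apply them to an eigensection $g$ of $B$. For $\lambda\neq0$ we have $\int_0^\infty(4\pi t)^{-1/2}\lambda e^{-t\lambda^2}dt=\frac12\sgn\lambda$, and for $\lambda=0$ the integral is zero. Therefore
$$\int_0^\infty J_t^0g\,dt=\left(P-\frac12-\frac12\Pi\right)g.\eqno(2.4)$$

By Lemma 2.2, write $g=\gamma u+\gamma v$ with $Du=0$ and $D^*v=0$, so that $Cg=\gamma u$. Let $w\in L^2(\tE_+)$ be $u$ on $X$ and $-v$ on $X'$. Green's formula (1.2) on each half gives
$$\mu_j\langle w,u_j\rangle_M=\langle u,D^*v_j\rangle_X-\langle v,Dv_j\rangle_{X'}
=\langle\gamma u+\gamma v,\gamma v_j\rangle_N=\langle g,\gamma v_j\rangle_N.\eqno(2.5)$$
The elements of $\ker\tD$ vanish on $N$, so
$$\gamma e^{-t\Delta_+}w=\sum_je^{-t\mu_j^2}\langle w,u_j\rangle_M\,\gamma u_j.$$
This tends to $0$ as $t\to\infty$. By (2.2) and (2.5),
$$J_tg=-\frac d{dt}\,\gamma e^{-t\Delta_+}w.\eqno(2.6)$$

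As $t\to0$, Lemma 1.3 gives
$$\gamma e^{-t\Delta_+}w=e^{-tB^2}\int_{-\alpha}^{\alpha}\frac{e^{-r^2/4t}}{\sqrt{4\pi t}}\,\chi(r)\,w(r,\cdot)\,dr+O(t^\infty).$$
The Gaussian has half of its mass on each side of $r=0$. So the right hand side tends in $L^2(E_N)$ to the mean of the two boundary values of $w$, which is $\frac12(\gamma u-\gamma v)=Cg-\frac12g$. Integrating (2.6), we obtain
$$\lim_{\varepsilon\to0}\int_\varepsilon^\infty J_tg\,dt=\left(C-\frac12\right)g.\eqno(2.7)$$
Subtracting (2.4) from (2.7) proves (2.3). Q.E.D.

\bigskip\bigskip

{\bf \S 3. The index as a trace on the boundary}

\bigskip

In this section we identify the kernel and the cokernel of (1.3) in terms of the eigenvalues $\pm1$ of $C-P$. Put
$$z=\dim Z_+-\dim Z_-.$$

{\bf Proposition 3.1.} {\it The operator $(D,P)$ has finite dimensional kernel and cokernel, and}
$$\ind(D,P)=z+\Tr(C-P).\eqno(3.1)$$

{\it Proof.} Put $A=C-P$. This operator is self-adjoint, and $-1\le A\le1$. By Theorem 2.3 it is of trace class, and its eigensections with nonzero eigenvalue are smooth.

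\medskip

{\it Step 1. The trace of $A$} (cf.\ [AvSS]). Put $T=1-C-P$. Since $C^2=C$ and $P^2=P$,
$$AT=-TA,\qquad T^2=1-A^2.$$
So for $0<|\nu|<1$, the operator $T$ maps $\ker(A-\nu)$ isomorphically onto $\ker(A+\nu)$. These eigenvalues cancel in the trace, which leaves
$$\Tr A=\dim\ker(A-1)-\dim\ker(A+1).\eqno(3.2)$$

\medskip

{\it Step 2. The eigenvalues $\pm1$.} From $\langle Ag,g\rangle=\|Cg\|^2-\|Pg\|^2$ and the smoothness of the eigensections, we get
$$\ker(A-1)=H_+\cap\ker P,\qquad\ker(A+1)=H_-\cap\im P.$$
Set
$$K_+=\{u\in\ker D:P\gamma u=0\},\qquad K_-=\{v\in\ker D^*:(1-P)\gamma v=0\}.$$
Then $\gamma$ maps $K_\pm$ onto $\ker(A\mp1)$, with kernel $Z_\pm$. Hence $K_\pm$ are finite dimensional, and (3.2) becomes
$$\dim K_+-\dim K_-=z+\Tr A.\eqno(3.3)$$
The kernel of $(D,P)$ is $K_+$. It remains to show that its range is the orthogonal complement of $K_-$ in $\Gamma(E_-)$.

\medskip

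{\it Step 3. The range.} By (1.2), the range is orthogonal to $K_-$. Conversely, let $f\in\Gamma(E_-)$ be orthogonal to $K_-$, and hence to $Z_-$. Extend $f$ smoothly to $M$ with support in $X\cup U$. Lemma 2.1(b) gives $u_0\in\Gamma(E_+)$ with $Du_0=f$ on $X$. For $v\in K_-$, (1.2) gives
$$\langle P\gamma u_0,\gamma v\rangle_N=\langle\gamma u_0,\gamma v\rangle_N=-\langle f,v\rangle_X=0.$$
Thus $P\gamma u_0\perp\ker(1+A)$. As $A$ is compact and self-adjoint, $P\gamma u_0=(1+A)g$ for some $g\in L^2(E_N)$, and $g=P\gamma u_0-Ag$ is smooth. Since $P(1+A)=PC$, it follows that $P\gamma u_0=PCg$.

Now $Cg=\gamma u_1$ for some $u_1\in\ker D$. The section $u=u_0-u_1$ satisfies $Du=f$ and $P\gamma u=0$. Q.E.D.

\bigskip\bigskip

{\bf \S 4. The Atiyah-Patodi-Singer index theorem for Dirac operators}

\bigskip

We now take the trace of (2.3). The result is [APS, (4.3)], which is also [DZ, (4.16)].

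\medskip

{\bf Theorem 4.1.} {\it In the setting of Section 1a), the function $\eta(s)$ extends holomorphically to ${\rm Re}\,s>-2$, and
$$\ind(D,P)=\int_X\omega-\frac{\dim\ker B+\eta(0)}2,\eqno(4.1)$$
where $\omega$ is the degree $n$ part of the characteristic form (1.6).}

{\it Proof.} Put
$$a(t)=\sum_je^{-t\mu_j^2}\left(\|u_j\|_X^2-\|v_j\|_X^2\right),$$
with the norms taken over $X$ only. This function decays exponentially as $t\to\infty$. By Lemma 2.1(a), the integral over $X$ of the left hand side of (1.5) is $a(t)+z$. Hence
$$a(t)=a_0+O(t)\quad\hbox{as }t\to0,\qquad a_0=\int_X\omega-z.\eqno(4.2)$$
By (1.2) and (2.1), $\langle\gamma u_j,\gamma v_j\rangle_N=\mu_j(\|u_j\|_X^2-\|v_j\|_X^2)$. Therefore
$$\Tr J_t=\sum_j\mu_je^{-t\mu_j^2}\langle\gamma u_j,\gamma v_j\rangle_N=-a'(t).\eqno(4.3)$$

By Theorem 2.3, the function
$$F(s)=\int_0^\infty t^{s/2}\,\Tr\left(J_t-J_t^0\right)dt$$
is entire. By (2.3) and (3.1),
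$$F(0)=\ind(D,P)-z+\frac12\dim\ker B.\eqno(4.4)$$
For large ${\rm Re}\,s$ the two terms of $F$ can be integrated separately. We use (4.3) and integration by parts for the first, and sum over the eigenvalues of $B$ for the second. This gives
$$F(s)=\frac s2\int_0^\infty t^{s/2-1}a(t)\,dt-\frac{\Gamma\left(\frac{s+1}2\right)}{2\sqrt\pi}\,\eta(s).\eqno(4.5)$$
The first term on the right equals
$$a_0+\frac s2\int_0^1t^{s/2-1}\left(a(t)-a_0\right)dt+\frac s2\int_1^\infty t^{s/2-1}a(t)\,dt.$$
By (4.2), this is holomorphic for ${\rm Re}\,s>-2$ and has the value $a_0$ at $s=0$. Since $1/\Gamma$ is entire, (4.5) continues $\eta$ holomorphically to the same half plane, and
$$F(0)=\int_X\omega-z-\frac12\eta(0).\eqno(4.6)$$
Comparing (4.4) with (4.6) gives (4.1). Q.E.D.

\medskip

{\bf Remark 4.2.} The local index theorem was used only in (4.2). The rest of the proof applies unchanged to the Dirac type operators of [DZ, Definition 1.1], that is, to zeroth order perturbations of $D$ which keep the form (1.1). For these, Theorem 1.1 gives an expansion $a(t)\sim\sum_{k\ge-n/2}a_kt^k$. The term $a_kt^k$ contributes $a_ks/(s+2k)$ to the part $0<t<1$ of the first term in (4.5), and this vanishes at $s=0$ unless $k=0$. So $\eta$ is meromorphic and regular at $0$, and (4.1) holds with $\omega$ replaced by the constant term in the expansion of the left hand side of (1.5).

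\bigskip\bigskip

{\bf References}

\bigskip

{\small

[APS] M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43-69.

[AvSS] J. Avron, R. Seiler and B. Simon, The index of a pair of projections. {\it J. Funct. Anal.} 120 (1994), 220-237.

[BC] J.-M. Bismut and J. Cheeger, Families index for manifolds with boundary, superconnections, and cones I, II. {\it J. Funct. Anal.} 89 (1990), 313-363; 90 (1990), 306-354.

[BS] C. B\"ar and A. Strohmaier, Local index theory for Lorentzian manifolds. arXiv:2012.01364.

[BeGV] N. Berline, E. Getzler and M. Vergne, {\it Heat Kernels and Dirac Operators.} Grundl. Math. Wiss. 298, Springer-Verlag, 1992.

[BoW] B. Booss-Bavnbek and K. P. Wojciechowski, {\it Elliptic Boundary Problems for Dirac Operators.} Birkh\"auser, 1993.

[C] J. Cheeger, Spectral geometry of singular Riemannian spaces. {\it J. Diff. Geom.} 18 (1983), 575-657.

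[DZ] X. Dai and W. Zhang, Real embeddings and the Atiyah-Patodi-Singer index theorem for Dirac operators. arXiv:math/9903152.

[Ge] E. Getzler, A short proof of the local Atiyah-Singer index theorem. {\it Topology} 25 (1986), 111-117.

[Gr] G. Grubb, Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems. {\it Ark. Mat.} 37 (1999), 45-86.

[HWW] P. Hochs, B.-L. Wang and H. Wang, An equivariant Atiyah-Patodi-Singer index theorem for proper actions I: the index formula. arXiv:1904.11146.

[KY] S. K. Kobayashi and K. Yonekura, Atiyah-Patodi-Singer index theorem from axial anomaly. arXiv:2103.10654.

[L] J. Lott, Vacuum charge and the eta function. {\it Commun. Math. Phys.} 93 (1984), 533-558.

[M] R. B. Melrose, {\it The Atiyah-Patodi-Singer Index Theorem.} A. K. Peters, 1993.

[Sc] S. G. Scott, Determinants of Dirac boundary value problems over odd-dimensional manifolds. {\it Commun. Math. Phys.} 173 (1995), 43-76.

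[Se] R. T. Seeley, Singular integrals and boundary value problems. {\it Amer. J. Math.} 88 (1966), 781-809.

}

\end{document}
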